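\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\on}{\operatorname}
\newcommand{\A}{\mathrm{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fun}{\mathbb{F}_1}
\newcommand{\fm}{\langle t \rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A Leibniz rule for Hall algebras over $\fun$]
{On a Leibniz rule for Hall algebras \\ of semigroups over $\fun$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szczesny proved that the Hall algebra $\HH_{\A}$ of finite modules over a
finitely generated semigroup $\A$ with $0$ is the enveloping algebra of the
Lie algebra $\n_{\A}$ spanned by the indecomposable modules. We deduce this
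from a single identity, a Leibniz rule obtained by counting chains of
submodules in a direct sum. The proof does not use the Milnor--Moore,
Poincar\'e--Birkhoff--Witt or Krull--Schmidt theorems, and does not require
knowing beforehand that $\HH_{\A}$ is a bialgebra. We also include a direct
proof of the duality between nilpotent $\fm$--modules and Kreimer's Hopf
algebra of rooted trees.
\end{abstract}
\maketitle

\section{introduction}

This note gives a short, self-contained proof of the main theorem of
\cite{Sz1}. That theorem concerns finite pointed sets acted on by a finitely
generated semigroup $\A$ with $0$, which are regarded as $\A$--modules over the
``field with one element'' $\fun$. The finitely supported $\Q$--valued
functions on isomorphism classes of such modules form the Hall algebra
$\HH_{\A}$, whose product and coproduct are
\begin{equation} \label{ops}
(f \star g)(M) = \sum_{L \subset M} f(M/L)\, g(L), \qquad
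\Delta(f)(M,N) = f(M \oplus N).
\end{equation}
Let $\n_{\A} \subset \HH_{\A}$ consist of the functions supported on
indecomposable modules.

\begin{theorem}[Szczesny]
The subspace $\n_{\A}$ is a Lie subalgebra of $\HH_{\A}$, and its inclusion
extends to an isomorphism of Hopf algebras $\U(\n_{\A}) \simeq \HH_{\A}$.
\end{theorem}

There are two established ways to prove a statement of this kind. The first is
to check that $\HH_{\A}$ is a graded connected co-commutative bialgebra, find
its primitive elements, and quote the Milnor--Moore theorem \cite{MM}. This is
done in \cite{Sz1}, with a reference to \cite{Sz2} for the bialgebra axioms,
and again for proto-exact categories in \cite[\S 2.2]{JS}. The bijectivity of
$\U(\n_{\A}) \to \HH_{\A}$ is then left entirely to the quoted theorem.

The second way is due to Riedtmann \cite{R}, who worked with modules over a
complex algebra; see also Joyce \cite[\S 4.6]{J} and Ding--Xiao--Xu
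\cite[\S\S 3--4]{DXX}. It filters the Hall algebra by the number of
indecomposable summands, and is the closest precedent for what follows. Carried
over to pointed sets it sheds its geometry, but it still uses the
Krull--Schmidt theorem, a lemma on the number of summands of an extension, and
a computation of the leading coefficients of ordered monomials. These yield an
isomorphism of algebras, after which the coproduct needs an argument of its own.

We replace these steps with one identity (Lemma \ref{leibniz}): for
$x_1, \dots, x_k \in \n_{\A}$, the value of $x_1 \star \cdots \star x_k$ on
$M_1 \oplus \cdots \oplus M_r$ is a sum over all ways of dealing out the $k$
factors to the $r$ summands. The case $r = 2$ shows that $\n_{\A}$ is a Lie
algebra and that $\U(\n_{\A}) \to \HH_{\A}$ respects coproducts. The case
$r \geq k$ shows that a composite
\[
S \twoheadrightarrow \U(\n_{\A}) \longrightarrow \HH_{\A} \hookrightarrow S
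\]
is unitriangular, where $S$ is the space of symmetric functions of tuples of
indecomposables. All three arrows must then be bijective. The middle one gives
Theorem 1. The outer ones give the Poincar\'e--Birkhoff--Witt theorem for
$\n_{\A}$ and the Krull--Schmidt theorem for $\A$--modules, which are thus
consequences of the proof rather than inputs to it.

The ingredients have antecedents. Triangularity in the number of summands is
Riedtmann's idea. Matching symmetrized products of primitive elements against
iterated coproducts is familiar from elementary proofs of the Milnor--Moore
theorem, such as \cite[\S 3.3]{F} and \cite[\S 3.6]{M}. If $\HH_{\A}$ is
already known to be a bialgebra, Lemma \ref{leibniz} is the usual formula for
the iterated coproduct of a product of primitives. The simplification offered
here consists in proving that formula first, by a direct count, and drawing the
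whole theorem from it through the three arrows above.

The second result of \cite{Sz1} concerns the monoid
$\fm = \{0, 1, t, t^2, \dots\}$. It is obtained there by comparing Lie brackets
and applying the Milnor--Moore theorem again. For completeness we check it on
dual bases, from the point of view of Kremnizer--Szczesny \cite{KS}, who treat
admissible cuts as subobjects of a forest.

\begin{theorem}[Szczesny]
The Hall algebra $\HH_{\fm,nil}$ of finite nilpotent $\fm$--modules is
isomorphic, as a Hopf algebra, to the graded dual of Kreimer's Hopf algebra
$\HH_K$.
\end{theorem}

Section \ref{modules} fixes terminology and lists the four facts about modules
that we need. Theorem 1 is proved in section \ref{hall}. Section
\ref{examples} treats the monoids $\fun$ and $\fm$, and ends with Theorem 2.

\setcounter{theorem}{0}
\section{semigroups and their modules} \label{modules}

Throughout, $\A$ is a finitely generated semigroup with an absorbing element
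$0$. Our conventions are those of \cite{Sz1}.

\begin{definition}
A \emph{module} is a finite pointed set $(M,*)$ with a map $\A \times M \to M$
such that $(ab) \cdot m = a \cdot (b \cdot m)$ and $0 \cdot m = *$. When $\A$
is regarded as a monoid we also ask that $1 \cdot m = m$. We put
$\dim M = |M| - 1$, and write $0$ for the module $\{*\}$.
\end{definition}

The base-point is fixed by $\A$, since $a \cdot * = a \cdot (0 \cdot *) = *$.
A \emph{submodule} $L \subset M$ is an $\A$--stable subset containing $*$, and
the \emph{quotient} $M/L$ results from collapsing $L$ to $*$. The
\emph{direct sum} of finitely many modules is their disjoint union with the
base-points identified; the empty sum is $0$. A module is
\emph{indecomposable} if it is non-zero and is not a direct sum of two non-zero
modules. We write $\on{Ind}$ for the set of isomorphism classes of
indecomposables.

The category $\C^N_{\A}$ has these modules as objects. Its morphisms are the
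\emph{normal} ones, i.e.\ the equivariant maps that are injective away from the
preimage of $*$. They include all isomorphisms, inclusions and quotient maps,
and no others enter the definition of the Hall algebra.

We will use the following facts.

\begin{enumerate}
\item[(a)] There are finitely many isomorphism classes of each dimension.
Indeed, an action on a finite set is determined by the action of the finitely
many generators.
\item[(b)] For $L \subset M$, the map $N \mapsto N/L$ is a bijection from the
submodules of $M$ containing $L$ to the submodules of $M/L$, and
$(M/L)/(N/L) = M/N$. Its inverse takes preimages under $M \to M/L$.
\item[(c)] The submodules of $\bigoplus_j M_j$ are the sums $\bigoplus_j L_j$
of submodules $L_j \subset M_j$, and the corresponding quotient is
$\bigoplus_j M_j/L_j$. Indeed, a subset of $\bigoplus_j M_j$ is the union of
its intersections with the $M_j$, and is stable exactly when they all are.
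\item[(d)] Every module is a direct sum of indecomposables, by induction on the
dimension. We assume nothing about uniqueness.
\end{enumerate}

\section{The Hall algebra as an enveloping algebra} \label{hall}

By (a), $\HH_{\A}$ is the space of isomorphism-invariant $\Q$--valued functions
on modules that vanish in all large dimensions, and
$\HH_{\A} \otimes \HH_{\A}$ is the analogous space of functions on pairs of
modules. Since $\dim M = \dim L + \dim M/L$ and
$\dim(M \oplus N) = \dim M + \dim N$, the operations (\ref{ops}) are well
defined. Let $\varepsilon(f) = f(0)$, and let $\delta_M$ be the characteristic
function of the class of $M$. The $\delta_P$ with $P \in \on{Ind}$ form a basis
of $\n_{\A}$.

By (b), both bracketings of $f \star g \star h$ take the value
$\sum_{L \subset N \subset M} f(M/N)\, g(N/L)\, h(L)$ at $M$. So $\star$ is
associative, with unit $\delta_0$. Iterating the definition gives
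\begin{equation} \label{chains}
(f_1 \star \cdots \star f_k)(M) =
\sum_{M = L_0 \supseteq L_1 \supseteq \cdots \supseteq L_k = 0} \;
\prod_{i=1}^k f_i(L_{i-1}/L_i).
\end{equation}

Given $x_1, \dots, x_k \in \n_{\A}$ and $I \subset [k] = \{1, \dots, k\}$,
write $x_I$ for the $\star$--product of the $x_i$, $i \in I$, in increasing
order of $i$, with $x_{\emptyset} = \delta_0$.

\begin{lemma}[Leibniz rule] \label{leibniz}
For $k, r \geq 0$, elements $x_1, \dots, x_k \in \n_{\A}$, and modules
$M_1, \dots, M_r$,
\begin{equation} \label{rule}
(x_1 \star \cdots \star x_k)(M_1 \oplus \cdots \oplus M_r) =
\sum_{I_1 \sqcup \cdots \sqcup I_r = [k]} x_{I_1}(M_1) \cdots x_{I_r}(M_r),
\end{equation}
where the sum is over ordered decompositions of $[k]$ into possibly empty sets.
\end{lemma}

\begin{proof}
Expand the left side by (\ref{chains}). By (c), a chain $L_{\bullet}$ in
$\bigoplus_j M_j$ amounts to a chain $L^j_{\bullet}$ in each $M_j$, and
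$L_{i-1}/L_i = \bigoplus_j L^j_{i-1}/L^j_i$. As $x_i$ is supported on
indecomposables, we need only keep the terms in which, at each step $i$,
exactly one of the $r$ chains drops. Sort these terms by the sets
$I_j = \{ i : L^j_{i-1} \neq L^j_i \}$. When the $I_j$ are fixed, we are
choosing, independently for each $j$, a strictly decreasing chain from $M_j$
to $0$ with steps indexed by $I_j$. The sum therefore factors over $j$. Its
$j$th factor is the expansion (\ref{chains}) of $x_{I_j}(M_j)$, to which only
strictly decreasing chains contribute.
\end{proof}

If all the $M_j$ are non-zero, every term of (\ref{rule}) with an empty $I_j$
vanishes. In that case
\begin{equation} \label{top}
(x_1 \star \cdots \star x_k)(M_1 \oplus \cdots \oplus M_r) =
\begin{cases}
0 & \text{if } r > k, \\
\sum_{w \in \mathfrak{S}_k} x_1(M_{w(1)}) \cdots x_k(M_{w(k)})
  & \text{if } r = k.
\end{cases}
\end{equation}

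Let $x, y \in \n_{\A}$. By (\ref{top}) with $r = k = 2$, the functions
$x \star y$ and $y \star x$ agree on every sum of two non-zero modules. Both
vanish at $0$, so $[x,y] = x \star y - y \star x$ lies in $\n_{\A}$. Thus
$\n_{\A}$ is a Lie algebra, and its inclusion extends to an algebra homomorphism
\[
\phi: \U(\n_{\A}) \to \HH_{\A}, \qquad
\phi(x_1 \cdots x_k) = x_1 \star \cdots \star x_k.
\]
The standard coproduct $\Delta_{\U}$ of $\U(\n_{\A})$ sends $x_1 \cdots x_k$ to
$\prod_i (x_i \otimes 1 + 1 \otimes x_i)$, whose image under
$\phi \otimes \phi$ is $\sum_{I \sqcup J = [k]} x_I \otimes x_J$. The counit
$\varepsilon_{\U}$ kills every monomial of positive length. The cases $r = 2$
and $r = 0$ of (\ref{rule}) therefore read
\begin{equation} \label{coalg}
\Delta \circ \phi = (\phi \otimes \phi) \circ \Delta_{\U}, \qquad
\varepsilon \circ \phi = \varepsilon_{\U}.
\end{equation}

\begin{lemma} \label{bijective}
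The map $\phi$ is bijective.
\end{lemma}

\begin{proof}
Let $S_k$ be the space of finitely supported symmetric functions
$\on{Ind}^k \to \Q$, so that $S_0 = \Q$, and let
$S = \bigoplus_{k \geq 0} S_k$. Consider the linear maps
\[
S \xrightarrow{\ \sigma\ } \U(\n_{\A}) \xrightarrow{\ \phi\ } \HH_{\A}
\xrightarrow{\ \rho\ } S
\]
given, for $s \in S_k$ and $f \in \HH_{\A}$, by
\begin{gather*}
\sigma(s) = \frac{1}{k!} \sum_{P_1, \dots, P_k \in \on{Ind}}
s(P_1, \dots, P_k)\, \delta_{P_1} \cdots \delta_{P_k}, \\
\rho(f)(Q_1, \dots, Q_r) = f(Q_1 \oplus \cdots \oplus Q_r)
\qquad (r \geq 0, \ Q_j \in \on{Ind}).
\end{gather*}
By (a), $\rho(f)$ is non-zero on only finitely many tuples, so it does lie in
$S$.

The map $\rho$ is injective by (d). The map $\sigma$ is surjective by induction
on the length of a monomial $\delta_{P_1} \cdots \delta_{P_k}$: the average of
its $k!$ rearrangements lies in $\sigma(S_k)$, and differs from it by a
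combination of shorter monomials, because $xy - yx = [x,y] \in \n_{\A}$.

Put $\theta = \rho \phi \sigma$ and let $s \in S_k$. By (\ref{top}), the value
of $\theta(s)$ at $(Q_1, \dots, Q_r)$ is $0$ if $r > k$, while for $r = k$ it is
\[
\frac{1}{k!} \sum_{w \in \mathfrak{S}_k} s(Q_{w(1)}, \dots, Q_{w(k)})
= s(Q_1, \dots, Q_k).
\]
So $1 - \theta$ maps $S_k$ into $\bigoplus_{r < k} S_r$, and $\theta$ has the
inverse $\sum_{j \geq 0} (1 - \theta)^j$, a finite sum on each vector. Since
$\rho \phi \sigma$ is bijective, the surjection $\sigma$ is also injective and
the injection $\rho$ is also surjective. Hence
$\phi = \rho^{-1} \theta \sigma^{-1}$ is bijective.
\end{proof}

By Lemma \ref{bijective} and (\ref{coalg}), $\phi$ identifies the product,
unit, coproduct and counit of the Hopf algebra $\U(\n_{\A})$ with $\star$,
$\delta_0$, $\Delta$ and $\varepsilon$. The latter therefore satisfy the
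bialgebra axioms, and $\phi$ carries the antipode across as well. This
completes the proof of:

\begin{theorem}
For every finitely generated semigroup $\A$ with $0$, the operations
(\ref{ops}) make $\HH_{\A}$ a Hopf algebra, the span $\n_{\A}$ of the
$\delta_P$ with $P$ indecomposable is a Lie subalgebra, and
$\phi: \U(\n_{\A}) \to \HH_{\A}$ is an isomorphism of Hopf algebras.
\end{theorem}

\begin{remark}
The proof supplies the inverse
$\phi^{-1} = \sigma \circ \sum_{j \geq 0} (1 - \theta)^j \circ \rho$. It also
shows that $\sigma$ is bijective, which is the Poincar\'e--Birkhoff--Witt
theorem for $\n_{\A}$. Finally, since $\rho$ is surjective, the characteristic
function of the rearrangements of $(P_1, \dots, P_k) \in \on{Ind}^k$ has the
form $\rho(f)$. Any tuple of indecomposables with an isomorphic direct sum is
then one of these rearrangements, which is the Krull--Schmidt theorem.
\end{remark}

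\begin{remark} \label{subclass}
Facts (a)--(d), and with them the whole proof, remain valid within any class of
modules closed under isomorphisms, submodules, quotients and finite direct sums.
\end{remark}

\section{Examples} \label{examples}

\subsection{The monoid $\fun$}

A module over $\fun = \{0,1\}$ is just a finite pointed set, and the only
indecomposable is the one-dimensional module $P$. Formula (\ref{top}) gives
$\delta_P^{\star k} = k!\, \delta_{P^{\oplus k}}$, so $\theta$ is the identity
and $\HH_{\fun} = \Q[\delta_P]$. The division by $k!$ in $\sigma$, our only use
of characteristic zero, thus cannot be avoided: with integer coefficients
$\phi$ would not be onto.

\subsection{The monoid $\fm$ and rooted forests}

A $\fm$--module is a finite pointed set with a pointed self-map $t$. It is
\emph{nilpotent} if some power of $t$ sends everything to $*$. Remark
\ref{subclass} applies to the nilpotent modules, and we denote their Hall
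algebra by $\HH_{\fm,nil}$.

For $m \neq *$, call $m$ a root if $t \cdot m = *$, and otherwise call
$t \cdot m$ its parent. Nilpotency says that passing repeatedly to the parent
always leads to a root. A nilpotent module is therefore the same thing as a
rooted forest $F$ on the set of its non-zero elements. Direct sums become
disjoint unions, submodules become sets $L$ of vertices closed under taking
parents, and the quotient by $L$ is the forest $F \setminus L$ induced on the
remaining vertices.

Kreimer's Hopf algebra $\HH_K$ \cite{Kre, CK} has the isomorphism classes of
rooted forests as a basis, and is graded by the number of vertices. Its product
is disjoint union, its unit $1$ is the empty forest, and its counit is the
coefficient of $1$. Its coproduct is the multiplicative map given on a tree $T$
by
\[
\Delta_K(T) = T \otimes 1 + \sum_{c} P^c(T) \otimes R^c(T).
\]
Here $c$ runs over the admissible cuts, i.e.\ the possibly empty sets of edges
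that meet each path to the root at most once. After $c$ is deleted, $R^c(T)$ is
the component of the root and $P^c(T)$ is the rest.

The map $c \mapsto R^c(T)$ is a bijection onto the non-empty parent-closed sets
$L$; its inverse sends $L$ to the set of edges joining $L$ to its complement.
The empty set accounts for the term $T \otimes 1$. Hence
\[
\Delta_K(F) = \sum_{L \text{ parent-closed}} (F \setminus L) \otimes L
\]
when $F$ is a tree, and then for every forest, since the right side is
multiplicative by (c). The pairing $\langle f, F \rangle = f(F)$ identifies
$\HH_{\fm,nil}$ with the graded dual $\HH_K^*$ as a vector space, and
(\ref{ops}) now becomes
\[
\langle f \star g, F \rangle = \langle f \otimes g, \Delta_K(F) \rangle, \qquad
\langle \Delta(f), F \otimes F' \rangle = \langle f, F F' \rangle.
\]
Moreover $\langle \delta_0, - \rangle$ is the counit of $\HH_K$, and
$\varepsilon = \langle -, 1 \rangle$. The identification is thus an isomorphism
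of bialgebras, and so preserves antipodes. We arrive at:

\begin{theorem}
Evaluation on forests is an isomorphism of Hopf algebras
$\HH_{\fm,nil} \to \HH_K^*$.
\end{theorem}

\end{document}
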